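# No contact and Nash's continuation criterion for a compressible Navier–Stokes–Fourier fluid under a damped plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional viscous heat conducting gas in a periodic channel, between a rigid wall and a structurally damped plate. We prove that a regular solution can break down in finite time only if its density or its temperature becomes unbounded. The data may be large, and nothing is assumed on the velocity, on the infimum of the density, on the regularity of the plate or on its distance to the wall. In particular, the plate cannot touch the wall while the density and the temperature stay bounded. The proof uses the temperature equation to limit the speed at which a thin gap can close, and the momentum equation to show that the product of the density and the gap is almost transported by the flow.

## 1. Introduction

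Let $\mathcal S=\mathbb R^2/\mathbb Z^2$ and write $x=(x',z)\in\mathcal S\times\mathbb R$. A plate at height $h(t,x')>0$ moves vertically above the wall $z=0$, and a gas fills
$$\Omega(t)=\{(x',z)\ ;\ 0<z<h(t,x')\}.$$
We denote by $\rho$, $u=(u',u_3)$ and $\vartheta$ its density, velocity and temperature. A dot stands for $\partial_t+u\cdot\nabla$, and $\nabla'$, $\Delta'$ act on $x'$. The equations are
$$
\begin{cases}
\dot\rho+\rho\operatorname{div}u=0,\qquad \rho\dot u=\operatorname{div}\mathbb T&\text{in }\Omega(t),\\
c_v\rho\dot\vartheta-\kappa\Delta\vartheta=\mathbb S(\nabla u):\nabla u-(R_0\rho\vartheta+\pi_1)\operatorname{div}u&\text{in }\Omega(t),\\
Ph:=\partial_{tt}h+\Delta'^2h-\Delta'\partial_th=f&\text{in }\mathcal S,
\end{cases}\tag{1.1}
$$
with the boundary conditions
$$u=\partial_th\,e_3\ \text{ on }z=h,\qquad u=0\ \text{ on }z=0,\qquad \partial_n\vartheta=0\ \text{ on }\partial\Omega(t).\tag{1.2}$$
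Here $\mathbb Du=\frac12(\nabla u+\nabla u^\top)$, $N=(-\nabla'h,1)$ and
$$\mathbb S(\nabla u)=2\mu\mathbb Du+\alpha(\operatorname{div}u)I_3,\quad \mathbb T=\mathbb S(\nabla u)-\pi I_3,\quad \pi=R_0\rho\vartheta+\pi_0,\quad f=-(\mathbb TN)|_{z=h}\cdot e_3 .$$
The constants $R_0,c_v,\kappa,\mu$ and $\alpha+\frac23\mu$ are positive, and $\pi_0,\pi_1\in\mathbb R$. The case $\pi_1=0$ is an ideal gas, with an ambient pressure $-\pi_0$ above the plate. The case $\pi_1=\pi_0$ gives the equations of Maity and Takahashi [17].

It is shown in [17], for a clamped plate, that strong solutions exist for a short time, and for all times if the data are small. For large data, a solution could cease to exist in several ways: the gas could concentrate or cavitate, the velocity or the plate could lose regularity, or the plate could hit the wall. Our aim is to determine which of these can happen on its own.

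For a gas in a fixed domain, Nash [19] conjectured that the flow continues as long as gross singularities, such as infinite density or temperature, do not appear. Sun, Wang and Zhang [21] obtained a criterion of this kind with a lower bound on the density and a restriction on the viscosities. The conjecture was justified by Feireisl, Wen and Zhu [11]; see also [4]. For barotropic gases, singularities with infinite density do occur [18].

The known criteria for coupled systems need much more. Breit and Ngougoue Ngougoue [5] treat a heat conducting gas and a damped shell of general shape (see [20] for barotropic fluids). Besides a bounded temperature, they assume a Serrin condition, $\operatorname{div}u\in L^1_tL^\infty_x$, $\nabla(\rho,u,\vartheta)\in L^2_tL^\infty_x$, and that the interface stays $C^1$ and non-degenerate. They leave open whether Nash's conjecture holds in fluid–structure interaction.

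Contact is a separate difficulty, at which the weak solutions of [7] also stop. For incompressible fluids it was excluded in two dimensions by Grandmont and Hillairet [12], and without damping by Liu [16]. In three dimensions it is excluded in [8] provided $\partial_tu\in L^2_{t,x}$ and $h\in L^\infty_tH^{10/3}_x\cap H^1_tH^1_x$. For compressible fluids, the closest result is the two-dimensional theorem of Breit and Roy [6], whose hypotheses include $\operatorname{div}u\in L^1_tL^\infty_x$ and $h\in L^\infty_tH^3_x$.

The contributions of this article are:

- a no-contact theorem for a compressible fluid in three dimensions, with no hypothesis on the velocity or on the plate;
- Nash's criterion for (1.1)–(1.2), with upper bounds only and for all the viscosities above.

### 1.1. Notation

We write $\|\cdot\|_m$ for the $L^m$ norm in space, $\|\cdot\|_{L^2_t}$ for the $L^2$ norm in time, $\langle g\rangle_E$ for the mean of $g$ on $E$, and $[g]_E$ for the spatial Hölder seminorm of exponent $1/2$. Discs of $\mathcal S$ are denoted $B'_r$, and $\Omega(x,r)=\Omega\cap B(x,r)$. We fix exponents with
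$$p>2,\qquad 3<q<4,\qquad \tfrac2p+\tfrac3q\ge\tfrac32,\qquad \tfrac1p+\tfrac1{2q}\ne\tfrac12 .\tag{1.3}$$
Let $X(t,\cdot):\Omega(0)\to\Omega(t)$ be the flow of $u$. Following [17], a solution is *strong on $[0,T]$* if
$$\rho\circ X\in W^{1,p}(0,T;W^{1,q}),\qquad (u,\vartheta)\circ X\in L^p(0,T;W^{2,q})\cap W^{1,p}(0,T;L^q),$$
$$h\in L^p(0,T;W^{4,q})\cap W^{2,p}(0,T;L^q),$$
and if $h$, $\rho$ and $\det\nabla X$ have positive lower bounds. We call it *regular on $[0,T)$* if it is strong on $[0,T']$ for all $T'<T$, and if $((\rho,u,\vartheta)\circ X,h)$ is a $C^\infty$ function of $t\in(0,T)$ with values in $W^{1,q}\times W^{2,q}\times W^{2,q}\times W^{4,q}$. Every smooth solution with $h>0$ and $\rho>0$ is regular.

### 1.2. Statement of the main results

Both results concern a regular solution of (1.1)–(1.2) on $[0,T)$, with $T<\infty$, such that
$$M:=\sup_{0\le t<T}\big(\|\rho(t)\|_\infty+\|\vartheta(t)\|_\infty\big)<\infty .\tag{1.4}$$

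**Theorem 1.1.** *Assume (1.4). Then*
$$\inf_{[0,T)\times\mathcal S}h>0,\qquad \sup_{[0,T)\times\mathcal S}\big(|\nabla'^2h|+|\partial_th|\big)<\infty .$$

**Theorem 1.2.** *Assume (1.4). Then the solution is strong on the closed interval $[0,T]$. In particular, no vacuum forms at time $T$.*

**Remark 1.3.**

1. The local theory of [17, Theorem 1.1] carries over to the periodic channel, where the plate operator is simpler (Section 2.2). Its solutions are smooth in time for $t>0$ by Angenent's parameter argument [3]. We do not repeat these standard adaptations, and our proofs do not use them. Together with them, Theorem 1.2 says that the maximal time of existence $T_*$ satisfies
$$T_*<\infty\ \Longrightarrow\ \limsup_{t\to T_*}\big(\|\rho(t)\|_\infty+\|\vartheta(t)\|_\infty\big)=\infty .$$
2. A strong solution with arbitrary exponents $p>2$, $q>3$ is also strong for some pair satisfying (1.3).
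3. Solutions independent of $x_2$ give the same results for a two-dimensional gas under a beam.
4. We do not claim that (1.4) always holds. The proof uses the damping, the periodic flat geometry and the positivity of the initial density.

The proof of Theorem 1.1 rests on two observations. First, squeezing the gas produces heat, which has to be conducted along the gap. If $\vartheta$ is bounded, a gap of height $H$ and width $r$ therefore closes at a mean speed of at most $CH/r$. Inserted into the plate equation, this bounds the curvature by a large number $A$ for as long as $\log(1/h)\le A^{7/4}$.

Second, when the curvature is at most $A$, the quantity $\log(\rho h)$ varies along particle paths by roughly $A^{3/2}$ at most, however thin the gap is. Since $\rho$ is bounded and $3/2<7/4$, $\log(1/h)$ never reaches $A^{7/4}$.

Several tools come from earlier work. The splitting of the velocity by Lamé problems and the logarithmic estimate of Section 5 are from [21]. The estimates on material derivatives go back to Hoff [13]. Estimates of $\rho|u|^4$ are customary in blow-up criteria, see [11, 21]. Correcting $\log\rho$ by a potential of the momentum is a device of Lions [14] and Desjardins [9].

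Section 2 collects linear estimates. Section 3 contains the estimates that hold for any shape of the gap. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

## 2. Some background on the Lamé and plate operators

### 2.1. The Lamé system

Let $\mathcal L\varphi=\operatorname{div}\mathbb S(\nabla\varphi)=\mu\Delta\varphi+(\mu+\alpha)\nabla\operatorname{div}\varphi$, and let $\mathcal L^{-1}$ be its inverse with values in $H^1_0(\Omega)^3$.

We say that $\Omega$ is *flat at $x\in\overline\Omega$ at scale $s$* if, after a rotation, $\Omega(x,8s)$ is the part of $B(x,8s)$ on one side of a $C^2$ graph with gradient at most $1$ and Hessian at most $1/s$. The graph may miss the ball. In this situation we use the following local estimate [2]. If $y\in\overline{\Omega(x,2s)}$, $r\le s$, $\varphi\in H_0^1(\Omega)^3$ and $\mathcal L\varphi=g$ in $\Omega(y,2r)$, then
$$\|\nabla^2\varphi\|_{L^m(\Omega(y,r))}\lesssim\|g\|_{L^m(\Omega(y,2r))}+r^{\frac3m-\frac52}\|\nabla\varphi\|_{L^2(\Omega(y,2r))},\qquad m=2,4,6.\tag{2.1}$$
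In this section, constants depend only on $\mu$ and $\alpha$. The next lemma is a local form of the BMO and Schauder estimates (see [1]).

**Lemma 2.1.** *Let $\Omega$ be flat at $x$ at scale $s$, and let $\varphi\in H^1_0(\Omega)^3$ satisfy $\mathcal L\varphi=\operatorname{div}F$ in $\Omega(x,4s)$. Set $a=\langle|\nabla\varphi|^2\rangle^{1/2}_{\Omega(x,4s)}$.*

*(i) If $|F|\le\Lambda$, then $\big\langle\exp\big(c(|\nabla\varphi|-Ca)/\Lambda\big)\big\rangle_{\Omega(x,s)}\le C$.*

*(ii) If $|F(y)-F(x)|\le\Lambda(|y-x|/s)^{1/2}$ in $\Omega(x,s)$ and $\nabla\varphi$ is continuous, then $|\nabla\varphi(x)|\lesssim a+\Lambda$.*

*Proof.* Write $\varphi_G=\mathcal L^{-1}\operatorname{div}G$, so that $\|\nabla\varphi_G\|_2\lesssim\|G\|_2$. If $G$ is supported in $B(y,2r)\setminus B(y,r)$, then (2.1) with $m=6$ gives
$$|\nabla\varphi_G|+r^{1/2}[\nabla\varphi_G]\lesssim\|G\|_\infty\quad\text{in }\Omega(y,r/2).$$

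For (i), take $G=F1_{\Omega(x,4s)}$. By (2.1), $|\nabla(\varphi-\varphi_G)|\lesssim a+\Lambda$ in $\Omega(x,s)$. Split $G$ into its part in $B(y,2r)$ and its parts in the dyadic annuli around this ball. This shows that the mean oscillation of $\nabla\varphi_G$ on $\Omega(y,r)$ is $\lesssim\Lambda$, and (i) follows from the John–Nirenberg inequality.

For (ii), take $G=(F-F(x))1_{\Omega(x,s)}$ and split it in the same way around $x$. The bounds form a geometric series, so $\langle|\nabla\varphi|\rangle_{\Omega(x,r)}\lesssim a+\Lambda$ for all small $r$. ∎

### 2.2. The plate operator

We have $P=(\partial_t-\zeta\Delta')(\partial_t-\bar\zeta\Delta')$ with $\zeta=e^{i\pi/3}$. Thus $P$ is parabolic, and it has maximal $L^p$-$L^q$ regularity on $\mathcal S$, like the heat operator.

Let $Q_r=(t-r^2,t]\times B'_r$. If $Pw=0$ in $Q_{2r}$, we have the interior estimate [10]
$$\sup_{Q_r}|\partial_t^i\nabla'^jw|\le C_{ij}\,r^{-2i-j}\langle|w|\rangle_{Q_{2r}}.\tag{2.2}$$
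We denote by $\mathcal M$ the Hardy–Littlewood maximal operator in time.

**Lemma 2.2.** *Let $I=(t-9\ell^2,t]$, and let $Pw=F$ in $I\times\mathbb R^2$ with zero initial data. Assume that*
$$\Big|\int F(t')\psi\Big|\le r^2(\ell/r)^{1/2}\,\mathfrak f(t')$$
*whenever $r\le\ell$ and $\psi$ is supported in a disc of radius $r$, with $|\psi|+r|\nabla'\psi|\le1$. Then*
$$|\partial_tw|+|\nabla'^2w|+\ell^{1/2}[\nabla'^2w]\lesssim\ell\|\mathfrak f\|_{L^2(I)}\quad\text{on }I,\tag{2.3}$$
*and, at the time $t$,*
$$\ell^{-1}\big\langle\|\partial_tw\|_\infty\big\rangle_I+\ell^{-1}|\partial_tw|+|\nabla'\partial_tw|+\ell^{1/2}[\nabla'\partial_tw]\lesssim\ell\,\mathcal M\mathfrak f(t).\tag{2.4}$$

*Proof.* Let $F_r,w_r$ be the Littlewood–Paley pieces at frequency $1/r$, for $r=2^{-n}\ell$, where the piece $r=\ell$ contains all lower frequencies. The hypothesis gives $\|F_r\|_\infty\lesssim(\ell/r)^{1/2}\mathfrak f$.

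The fundamental solution of $P$ has symbol $(e^{-\bar\zeta t|k|^2}-e^{-\zeta t|k|^2})/((\zeta-\bar\zeta)|k|^2)$. Hence
$$\|(\partial_tw_r,\nabla'^2w_r)(t')\|_\infty\lesssim(\ell/r)^{1/2}\int_{I\cap\{t''<t'\}}e^{-c(t'-t'')/r^2}\mathfrak f(t'')\,dt''.$$
The integral is $\lesssim r\|\mathfrak f\|_{L^2(I)}$. Its value at $t'=t$ and its mean over $I$ are both $\lesssim r^2\mathcal M\mathfrak f(t)$. Summing over $r$ gives the result. ∎

### 2.3. A transport formula

Let $b$ be a vector field equal to $u$ on $\partial\Omega(t)$, and let $D_b=\partial_t+b\cdot\nabla$. There is a fixed bilinear map $\mathbb B$ such that, if $D_b\varphi=0$,
$$\frac{d}{dt}\int_{\Omega(t)}\mathbb S(\nabla w):\nabla\varphi=\int_{\Omega(t)}\big(\mathbb S(\nabla D_bw)+\mathbb B(\nabla b,\nabla w)\big):\nabla\varphi .\tag{2.5}$$
Any test function given at one time can be transported in this way, and the transport preserves $H^1_0$.

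## 3. Estimates independent of the gap

From now on we fix a regular solution satisfying (1.4), so that $\pi$ is bounded. After moving the origin of time, we may assume that it is smooth in time on $[0,T)$. In this section, constants depend only on the physical constants, $M$, $T$ and the initial data. We set
$$\xi=\partial_th,\qquad \mathcal D=1+\|\nabla u\|_2^2+\|\nabla\vartheta\|_2^2+\|\xi\|_{H^1}^2 .$$
If $\Phi\in H^1(\Omega)^3$ vanishes on $z=0$ and equals $\psi e_3$ on $z=h$, the momentum equation gives
$$\int_{\mathcal S}f\psi=-\int_\Omega(\mathbb T:\nabla\Phi+\rho\dot u\cdot\Phi).\tag{3.1}$$

**Lemma 3.1.** *For every Lipschitz function $\phi(t,x)$,*
$$c_v\frac d{dt}\int\rho e^{-\vartheta}\phi^2+c\int(|\mathbb Du|^2+|\nabla\vartheta|^2)\phi^2\le C\int(|\nabla\phi|^2+\phi^2)+2c_v\int\rho e^{-\vartheta}\phi\dot\phi .\tag{3.2}$$

*Proof.* Multiply the temperature equation by $-e^{-\vartheta}\phi^2$. This gives
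$$c_v\int\rho\phi^2(e^{-\vartheta})^{\displaystyle\cdot}+\int e^{-\vartheta}\phi^2\big(\kappa|\nabla\vartheta|^2+\mathbb S(\nabla u):\nabla u\big)=\int e^{-\vartheta}\big(2\kappa\phi\nabla\vartheta\cdot\nabla\phi+\phi^2(R_0\rho\vartheta+\pi_1)\operatorname{div}u\big).$$
We conclude with (1.4), the bound $\mathbb S(\nabla u):\nabla u\ge c|\mathbb Du|^2$ and Young's inequality. ∎

**Lemma 3.2.** *We have*
$$\sup_t\Big(\|h\|_{H^2}+\int_{\mathcal S}\frac{|\nabla'h|^4}{h^2}\Big)+\int_0^T\mathcal D\lesssim1,\qquad \|u\|_2^2+\|\mathbb T\|_2^2+\int_{\mathcal S}\frac{\xi^2}h\lesssim\mathcal D.$$
*In particular $h\lesssim1$.*

*Proof.* The expression $\nabla u:\nabla u^\top-(\operatorname{div}u)^2$ is a sum of $2\times2$ minors, each involving a component of $u'$. Since $u'=0$ on $\partial\Omega$, its integral vanishes, and so
$$\int\mathbb S(\nabla u):\nabla u=\mu\|\nabla u\|_2^2+(\mu+\alpha)\|\operatorname{div}u\|_2^2 .\tag{3.3}$$
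Taking $\Phi=u$ in (3.1), we get
$$\frac d{dt}\Big(\int\rho|u|^2+\|\xi\|_2^2+\|\Delta'h\|_2^2\Big)+\mu\|\nabla u\|_2^2+\|\nabla'\xi\|_2^2\lesssim\int_{\mathcal S}h .$$
Since $\frac d{dt}\int h\le\|\xi\|_2$, Gronwall's lemma bounds all these quantities. Then (3.2) with $\phi=1$ bounds $\nabla\vartheta$ in $L^2_{t,x}$.

As in [15], an integration by parts gives
$$\int\frac{|\nabla'h|^4}{h^2}=\int\frac{\operatorname{div}'(|\nabla'h|^2\nabla'h)}{h}\lesssim\Big\|\frac{|\nabla'h|^2}{h}\Big\|_2\|\nabla'^2h\|_2 .$$
The remaining bounds follow by integrating along vertical lines, using
$$\xi^2=\Big(\int_0^h\partial_zu_3\,dz\Big)^2\le h\int_0^h|\mathbb Du|^2dz .\tag{3.4}$$
∎

**Lemma 3.3.** *We have $\sup_t\int\rho|u'|^4\lesssim1$. If $|\xi|\le A$ on $[0,T_1]\times\mathcal S$, with $A\ge1$, then also*
$$\sup_{t\le T_1}\int\rho(|u|-A)_+^4\lesssim1,\qquad\int_0^{T_1}\!\!\int|u|^2|\nabla u|^2\lesssim A^2 .\tag{3.5}$$

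*Proof.* Let $(w,k)$ be $((u',0),0)$ or $(u,A)$. Set $\phi=(|w|-k)_+$ and $\hat w=w/|w|$. Then $\phi=0$ on $\partial\Omega$, so
$$\int\rho e^{-\vartheta}\phi\dot\phi=-\int\mathbb T:\nabla(e^{-\vartheta}\phi\hat w)\lesssim\mathcal D+\mathcal D^{1/2}\|\phi\nabla\vartheta\|_2 .$$
Hence (3.2) gives $\iint|\mathbb Du|^2\phi^2\lesssim1$.

Now let $\Psi=\phi^3\hat w$. The derivative of $w\mapsto\Psi$ is symmetric, with eigenvalues $3\phi^2$ and $\phi^3/|w|$. Therefore
$$|\nabla\Psi|^2\le3\phi^2\,\nabla w:\nabla\Psi,\qquad \nabla w:\nabla\Psi\ge\phi^3|\nabla w|^2/|w| .$$
Testing the momentum equation with $\Psi$ gives
$$\frac14\frac d{dt}\int\rho\phi^4+\mu\int\nabla w:\nabla\Psi=\int\big(\pi-(\mu+\alpha)\operatorname{div}u\big)\operatorname{div}\Psi\le\frac\mu2\int\nabla w:\nabla\Psi+C\int(1+|\mathbb Du|^2)\phi^2 .$$
We integrate in time. For the last bound in (3.5), we use $\phi^3/|u|\ge|u|^2/8$ where $|u|\ge2A$, and Lemma 3.2 elsewhere. ∎

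We can now bound the speed at which a gap closes.

**Proposition 3.4.** *Let $I\subset[0,T)$ have length $\tau$, and assume that $h\le H$ on $I\times B'_{2r}$, with $r\le1/4$ and $r^2\le\min(\tau,H)$. Then*
$$\langle|\xi|\rangle_{I\times B'_r}\lesssim H/r .$$

*Proof.* Integrate (3.2) over $I$, with a cut-off $\phi(x')$ equal to $1$ on $B'_r$ and supported in $B'_{2r}$. The fluid above $B'_{2r}$ has volume $\lesssim Hr^2$. So the terms at the ends of $I$ are $\lesssim Hr^2\le H\tau$, and the first integral on the right is $\lesssim H$ at each time.

By Lemma 3.3 and Hölder's inequality, the last integral is $\lesssim r^{-1}(Hr^2)^{3/4}\le H$. Thus $\iint|\mathbb Du|^2\phi^2\lesssim H\tau$, and (3.4) gives $\iint_{I\times B_r'}\xi^2\lesssim H^2\tau$. ∎

## 4. Absence of contact

### 4.1. The continuity argument

Fix $t_0\in(0,T)$ with $3(T-t_0)\le c_*$. Here $c_*$ is the constant of (4.12), which depends only on $\mu$, $\alpha$ and $\sup|\pi|$. We shall prove the following statement.

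**Proposition 4.1.** *If $A$ is large enough, the following holds for every $T_1\in(t_0,T)$. If*
$$|\nabla'^2h|\le A,\qquad|\xi|\le A,\qquad h\ge\exp(-A^{7/4})\qquad\text{on }[0,T_1]\times\mathcal S,\tag{4.1}$$
*then $|\nabla'^2h|\le A/2$, $|\xi|\le A/2$ and $h\ge2\exp(-A^{7/4})$ on the same set.*

For large $A$ the improved bounds hold on $[0,t_0]$. By continuity, the proposition then gives (4.1) on $[0,T)$, which is Theorem 1.1.

In the rest of this section we assume (4.1), and norms in time are taken on $(0,T_1)$. Constants may depend on the solution on $[0,t_0]$, but not on $A$ or $T_1$. We write $a\lessapprox b$ if $a\le C_\varepsilon A^\varepsilon b$ for every $\varepsilon>0$. For instance $\|\nabla'h\|_\infty\lesssim_m\|\nabla'^2h\|_m\lesssim A^{1-2/m}$ for all $m>2$, so
$$\|\nabla'h\|_\infty\lessapprox1 .$$

Since $h>0$, Taylor's formula gives
$$|\nabla'h|^2\le2Ah,\qquad h(t,y')\le2h(t,x')+A|x'-y'|^2 .\tag{4.2}$$
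To each $(t,x')$ we attach two lengths,
$$\ell=\tfrac1{100}\sqrt{h/A},\qquad s=\tfrac1{100}\min(h,1/A),\qquad\text{so that}\quad s\le\ell\lesssim A^{-1/2}.$$
If $|y'-x'|\le8\ell$ and $|t'-t|\le64\ell^2$, then (4.1) and (4.2) give $|h(t',y')-h(t,x')|\le h(t,x')/2$. Thus $\ell$ and $s$ vary slowly, and the coverings used below have bounded overlap.

Moreover, $B(x,8s)$ meets at most one component of $\partial\Omega$, whose curvature is at most $A$. Hence $\Omega$ is flat at every $x$ at the scale $s(x')$.

### 4.2. The Lamé system in a thin domain

**Lemma 4.2.** *Let $\varphi=\mathcal L^{-1}(\operatorname{div}F+g)$.*

*(i) For $x\in\overline\Omega$, $s=s(x')$ and $m\in\{4,\infty\}$,*
$$\langle|\nabla\varphi|^2\rangle^{1/2}_{\Omega(x,4s)}\lesssim sA^{5/2}\|\nabla\varphi\|_2+\|F\|_{L^\infty(\Omega(x,1/A))}+s^{1-3/m}\|g\|_{L^m(\Omega(x,1/A))}.$$

*(ii) If $F=0$, then $\|\nabla^2\varphi\|_2+\|\nabla\varphi/s\|_2+\|\nabla\varphi\|_6\lesssim\|g\|_2+A\|\nabla\varphi\|_2$.*

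*(iii) If $g=0$, then $\|\nabla\varphi\|_6\lesssim\|F\|_\infty+A\|F\|_2$. If also $|F|\le1$, then $\int_\Omega e^{c|\nabla\varphi|}\lesssim\exp(CA^{3/2})$, where $c$ depends only on $\mu$ and $\alpha$.*

*Proof.* Let $W(x')\ge W_0>0$ be Lipschitz, with $h|\nabla'W|/W$ smaller than a suitable constant. Test the equation with $(W^2-W_0^2)\varphi$ and use the vertical Poincaré inequality $\|W\varphi/h\|_2\le\|W\partial_z\varphi\|_2$. With $Z=\Omega\cap\{W>W_0\}$, this gives
$$\|W\nabla\varphi\|_2\lesssim W_0\|\nabla\varphi\|_2+\|W(|F|+h|g|)\|_{L^2(Z)} .\tag{4.3}$$
Let $c_1$ be a small constant.

(i) If $h(x')>c_1/A$, then $s\approx1/A$ and the first term suffices. Otherwise $s\approx h(x')$, and we take
$$W(y')=\big(h(x')+c_1\min(|y'-x'|,c_1/A)\big)^{-3},\qquad W_0=\min W\lesssim A^3 .$$
By (4.2), $h(y')\le2h(x')+c_1|y'-x'|$ on $Z$. Thus $h|\nabla'W|\le6c_1W$ and $Z\subset\Omega(x,1/A)$. The same inequality gives
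$$\|W\|_{L^2(Z)}\lesssim s^{-3/2},\qquad\|Wh\|_{L^2(Z)}\lesssim s^{-1/2},\qquad\|Wh\|_{L^4(Z)}\lesssim s^{-5/4}.$$
Since $W\gtrsim s^{-3}$ on $\Omega(x,4s)$ and $sA\le1$, (i) follows from (4.3).

(ii) Take $W_0=A/c_1^2$ and $W=\max(1/h,W_0)\approx1/s$. On $Z$ we have $Wh=1$ and $h|\nabla'W|/W=|\nabla'h|\le\sqrt2c_1$. So (4.3) bounds $\|\nabla\varphi/s\|_2$. The other two terms follow from (2.1) and Sobolev's inequality on a covering by sets $\Omega(x,s)$.

(iii) By (i), the means $a$ of Lemma 2.1 are $\lesssim\|F\|_\infty+A^{3/2}\|F\|_2$. Summing Lemma 2.1(i) over the covering gives the exponential bound. It also gives $\|\nabla\varphi\|_6^6\lesssim\|F\|_\infty^6+(\sup a)^4\|F\|_2^2$, which implies the $L^6$ bound. ∎

### 4.3. Estimates on the acceleration and on the plate velocity

We decompose the velocity as $u=b+v$ and $v=v_\pi+v_b+\omega$, where
$$b=\frac zh\,\xi\,e_3,\qquad v_\pi=\mathcal L^{-1}\nabla\pi,\qquad v_b=-\mathcal L^{-1}\mathcal Lb,\qquad\omega=\mathcal L^{-1}(\rho\dot u).$$
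The quantities to be controlled are
$$Y=\|\sqrt\rho\,\dot u\|_2,\qquad\Xi=\sup_{x'}\Big(\frac{|\xi|}\ell+|\nabla'\xi|+\ell^{1/2}[\nabla'\xi]_{B'_\ell(x')}\Big),\qquad K=A\mathcal D^{1/2}+\Xi+Y .$$

Let $\beta=z\nabla'(\xi/h)$. Then
$$\nabla b=\frac\xi h\,e_3\otimes e_3+e_3\otimes\beta,\qquad\mathcal Lb=\mu(\operatorname{div}'\beta)e_3+(\mu+\alpha)\partial_z\beta .\tag{4.4}$$
Note that the singular term $\xi/h$ of $\nabla b$ is absent from this divergence form of $\mathcal Lb$. From (4.1) and (4.2),
$$|\beta|+s^{1/2}[\nabla b]_{\Omega(x,s)}\lesssim\Xi,\tag{4.5}$$
and from Lemma 3.2,
$$\|\beta\|_2^2\lesssim\|\nabla'\xi\|_2^2+\|\xi\|_4^2\,\big\||\nabla'h|^2/h\big\|_2\lesssim\mathcal D .$$
Hence $\|\nabla v\|_2\lesssim\mathcal D^{1/2}$. Since $\rho\dot u=\operatorname{div}\mathbb T$, also $\|\nabla\omega\|_2\lesssim\mathcal D^{1/2}$. Lemma 4.2 now gives
$$\mathcal N:=\|\nabla^2\omega\|_2+\|\nabla\omega/s\|_2+\|\nabla\omega\|_6\lesssim Y+A\mathcal D^{1/2},\qquad\|\nabla v\|_6\lesssim K .\tag{4.6}$$
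We apply the Morrey and Gagliardo–Nirenberg inequalities to the extension of $v$ by zero. Together with $|\xi|\le\ell\Xi$, they give
$$[v]_\Omega\lesssim K,\qquad\|u\|_\infty+\|v\|_\infty+\|s\nabla b\|_\infty\lesssim A^{-1/2}K .\tag{4.7}$$

**Proposition 4.3.** *For large $A$ we have $\|K\|_{L^2_t}\lessapprox A$. Moreover, on $[t_0,T_1]\times\mathcal S$,*
$$|\xi|\lessapprox A^{5/6},\qquad\ell^{1/2}[\nabla'^2h]_{B'_\ell(x')}\lesssim A .\tag{4.8}$$

*Proof.* On $[0,t_0]$ we have $K\lesssim A$.

**Step 1: the plate.** Fix $(t,x')$ with $t\ge t_0$, and let $h,\ell,s$ take their values at this point in the estimates below. Let $\tilde\chi$ be a cut-off equal to $1$ on $B'_{3\ell}(x')$ and supported in $B'_{4\ell}(x')$. Let $w$ be given by Lemma 2.2 with $F=\tilde\chi f$.

For $\psi$ as in that lemma, put $d=\min(r,s)$. We use (3.1) with the field $\Phi$ that decreases linearly from $\tilde\chi\psi e_3$ on the plate to $0$ at depth $d$ below it. It satisfies $|\nabla\Phi|\lessapprox1/d$ on a set of volume $\lesssim r^2d$. Since $|\mathbb T|\lesssim1+|\nabla b|+|\nabla v|$,
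$$r^{-2}\Big|\int F\psi\Big|\lessapprox1+\Xi+\frac\ell h\Xi+(r^2d)^{-1/6}\|\nabla v\|_6+r^{-1/2}Y .$$
We have
$$(r^2d)^{-1/6}\le(\ell/r)^{1/2}(\ell^2s)^{-1/6},\qquad\ell^4/s\lesssim1/A,\qquad\ell^2/h\le1/A .$$
So Lemma 2.2 applies with $\ell\mathfrak f\lessapprox A^{-1/6}K$.

The difference $h-w$ solves $P(h-w)=0$ in $Q_{3\ell}$, and Proposition 3.4 gives $\langle|\xi|\rangle_{Q_{3\ell}}\lesssim h/\ell\lesssim A\ell$. Apply (2.2) to $\partial_t(h-w)$ and to $\nabla'^2(h-w)$, and add (2.3) and (2.4). We obtain $\Xi(t)\lessapprox A+A^{-1/6}\mathcal MK(t)$. By the maximal theorem, and again by (2.3),
$$\|\Xi\|_{L^2_t}\lessapprox A+A^{-1/6}\|K\|_{L^2_t},\qquad|\xi|\lesssim A\ell+\ell\|\mathfrak f\|_{L^2_t},\qquad\ell^{1/2}[\nabla'^2h]_{B_\ell'}\lesssim A+\ell\|\mathfrak f\|_{L^2_t}.\tag{4.9}$$

**Step 2: the acceleration.** For $\varphi\in H^1_0$ we have $\int\mathbb S(\nabla\omega):\nabla\varphi=\int\mathbb T:\nabla\varphi$. We differentiate this identity with (2.5), and then take $\varphi=\omega$. With $\mathcal E=\frac12\int\mathbb S(\nabla\omega):\nabla\omega$, we find
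$$\mathcal E'=\int\mathbb S(\nabla\omega):\nabla D_bu-\int D_b\pi\operatorname{div}\omega+O(\mathcal R),\qquad\mathcal R=\int|\nabla b|(1+|\nabla u|+|\nabla\omega|)|\nabla\omega| .$$
Since $|\nabla b|\lesssim A/s+\Xi$, we have $\mathcal R\lesssim A\mathcal D^{1/2}\mathcal N+\Xi\mathcal D^{1/2}\mathcal E^{1/2}$.

The field $D_bu=\dot u-v\cdot\nabla u$ equals $\partial_t\xi\,e_3$ on the plate and $0$ on the wall. With $f_\omega=(\mathbb S(\nabla\omega)N)|_{z=h}\cdot e_3$, it follows that
$$\int\mathbb S(\nabla\omega):\nabla D_bu=-\int\rho\dot u\cdot D_bu+\int_{\mathcal S}f_\omega\partial_t\xi\le-\frac{Y^2}2+C\int|v|^2|\nabla u|^2+\int_{\mathcal S}f_\omega\partial_t\xi .$$

For the pressure, (1.1) gives
$$D_b\pi=\frac{R_0}{c_v}\big(\kappa\Delta\vartheta+\mathbb T:\nabla v+\mathbb T:\nabla b\big)-v\cdot\nabla\pi+O(|\nabla u|).$$
We multiply by $\operatorname{div}\omega$. The terms $\Delta\vartheta$ and $v\cdot\nabla\pi$ are integrated by parts, with no boundary terms. Together with the term $O(|\nabla u|)$, they contribute $O(\mathcal D^{1/2}\mathcal N)$. The term $\mathbb T:\nabla b$ contributes $O(\mathcal R)$. For the remaining one, we test the momentum equation with $v\operatorname{div}\omega$:
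$$\int(\mathbb T:\nabla v)\operatorname{div}\omega=-\int\rho\dot u\cdot v\operatorname{div}\omega-\int\mathbb T:(v\otimes\nabla\operatorname{div}\omega).$$
We have $|v|\le2A+(|u|-A)_+$ and $\|\nabla\omega\|_4\lesssim\mathcal D^{1/8}\mathcal N^{3/4}$. By (3.5), the right-hand side is therefore
$$\lesssim Y\big(A\mathcal D^{1/2}+\mathcal D^{1/8}\mathcal N^{3/4}\big)+\big(\mathcal D^{1/2}+\||v||\nabla u|\|_2\big)\mathcal N .$$
With (4.6) and Young's inequality, we arrive at
$$\mathcal E'+\frac{Y^2}4\le C\Big(A^2\mathcal D+\int|u|^2|\nabla u|^2+\Xi\mathcal D^{1/2}\mathcal E^{1/2}\Big)+\int_{\mathcal S}f_\omega\partial_t\xi .\tag{4.10}$$

**Step 3: the boundary term.** We claim that, for $t_1\in(t_0,T_1]$,
$$\Big|\int_{t_0}^{t_1}\!\!\int_{\mathcal S}f_\omega\partial_t\xi\Big|\lessapprox\big(A+A^{-1}\|Y\|_{L^2_t}\big)\|\mathcal N\|_{L^2_t}.\tag{4.11}$$

Cover $(t_0,t_1]\times\mathcal S$ by cylinders $\mathcal C_j=\{|t-t_j|<\ell_j^2,\ t\le t_1\}\times B'_{\ell_j}(x_j')$ whose parabolic dilates $4\mathcal C_j$, also truncated at $t_1$, have bounded overlap. Here $h_j,\ell_j,s_j$ are the values at the centre. Let $\chi_j$ be a subordinate partition of unity on $(t_0,t_1]\times\mathcal S$, with $|\nabla'\chi_j|\lesssim1/\ell_j$. Let $\mathfrak t_j$ and $\mathfrak n_j$ be the $L^2_{t,x}$ norms, in the fluid above $4\mathcal C_j$, of $|\mathbb T|+s\rho|\dot u|$ and of $|\nabla^2\omega|+|\nabla\omega|/s$.

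As in Step 1, let $Pw=\tilde\chi f$ on the time interval of $4\mathcal C_j$, with zero initial data. Then $\partial_{tt}w=\mathcal K(\tilde\chi f)$, where the source is extended by zero and $\mathcal K$ is the space-time Fourier multiplier with the bounded symbol $-k_0^2/(-k_0^2+ik_0|k|^2+|k|^4)$. For $0<y<s_j$ set
$$\Theta(t,x',y)=\chi_j\,(1-y/s_j)\,\big(\mathbb S(\nabla\omega)N\cdot e_3\big)(t,x',h-y).$$
Since $|\nabla'N|\le A\lesssim1/s_j$, we have $\|\nabla\Theta\|_{L^2}+s_j^{-1}\|\Theta\|_{L^2}\lessapprox\mathfrak n_j$. In particular $\|\chi_jf_\omega\|_{L^2}\lessapprox s_j^{1/2}\mathfrak n_j$.

Apply $\mathcal K^*$ to $\Theta$ for each fixed $y$. The result obeys the same bounds as $\Theta$ and vanishes at $y=s_j$. So we may use (3.1) with $\Phi=\tilde\chi\,(\mathcal K^*\Theta)(t,x',h-z)\,e_3$, extended by zero, which gives
$$\Big|\iint\chi_jf_\omega\,\partial_{tt}w\Big|=\Big|\iint\tilde\chi f\,\mathcal K^*(\chi_jf_\omega)\Big|\lessapprox\mathfrak t_j\mathfrak n_j .$$

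Next, use the energy identity for $w$, and (3.1) with $\Phi=\tilde\chi\,\partial_tw\,(1-(h-z)/s_j)_+e_3$. For $\mathfrak e^2=\sup_t\|\partial_tw\|_2^2+\|\nabla'\partial_tw\|^2_{L^2}$, this gives $\mathfrak e^2\lessapprox\mathfrak t_js_j^{-1/2}\ell_j\,\mathfrak e$. Hence $\|\partial_tw\|_{L^2}\lessapprox\ell_j^2s_j^{-1/2}\mathfrak t_j$. By (2.2) and the bound $(s_jh_j)^{1/2}\ell_j^{-2}\lesssim A$,
$$s_j^{1/2}\|\partial_{tt}(h-w)\|_{L^2(\mathcal C_j)}\lesssim s_j^{1/2}\ell_j^{-2}\|\xi-\partial_tw\|_{L^2(3\mathcal C_j)}\lessapprox A\|\xi/\sqrt h\|_{L^2(3\mathcal C_j)}+\mathfrak t_j .$$
Summing over $j$ and using Lemma 3.2 proves (4.11).

**Step 4: conclusion.** Integrate (4.10), and use (3.5), (4.6) and (4.11):
$$\sup\mathcal E+\|Y\|_{L_t^2}^2\lessapprox A^2+\|\Xi\|_{L_t^2}\sup\mathcal E^{1/2}+\big(A+A^{-1}\|Y\|_{L_t^2}\big)\big(A+\|Y\|_{L_t^2}\big).$$
All these quantities are finite because $T_1<T$. For large $A$ we get $\|Y\|_{L^2_t}\lessapprox A+\|\Xi\|_{L^2_t}$. With (4.9), this yields $\|K\|_{L^2_t}\lessapprox A+A^{-1/6}\|K\|_{L^2_t}$, and so $\|K\|_{L^2_t}\lessapprox A$. Finally $\ell\|\mathfrak f\|_{L^2_t}\lessapprox A^{5/6}$, and (4.8) follows from (4.9). ∎

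### 4.4. The curvature of the plate

**Proposition 4.4.** *For large $A$ we have $|\nabla'^2h|\le A/2$ on $[t_0,T_1]\times\mathcal S$.*

*Proof.* Fix $(t,x')$. All discs below are centred at $x'$.

**Step 1: decomposition into scales.** Let $k\in C_c^\infty(\mathbb R^2)$ be radial and supported in $\{|y'|<1/2\}$, with $\int k=1$ and $\int|y'|^2k=0$. Set $k_r=r^{-2}k(\cdot/r)$. By (4.8), there is $\gamma\in(0,1)$, independent of $A$, such that
$$|\nabla'^2h-\nabla'^2h*k_{\gamma\ell}|\le A/4\quad\text{at }(t,x').$$
For $r\ge A^{-7/8}$, Lemma 3.2 gives $|\nabla'^2h*k_r|\lesssim1/r\le A^{7/8}$. It remains to sum the terms $\partial_i\partial_jh*(k_r-k_{2r})$ over the scales $r=2^n\gamma\ell<A^{-7/8}$, $n\geq0$.

The moment conditions imply that $k_1-k_2=\Delta'^2\tilde k$, with $\tilde k$ smooth, radial and supported in the unit disc. Each term is therefore equal to $a(t)$, where
$$a(t')=\int\Delta'^2h(t')\,\psi,\qquad\psi\in C_c^\infty(B'_r),\qquad|\nabla'^n\psi|\lesssim r^{-n}.$$
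Let $\tau=A^{3/8}r^{3/2}$ and $I=[t-\tau,t]$. Then $r^2\le\tau\le A^{-1/16}r$.

**Step 2: the plate hardly moves during $I$.** Let $H=Ar^2+\sup_{I\times B'_{2r}}h$. Since $r\ge\gamma\ell$, we have $h(t)\lesssim Ar^2$ on $B'_{2r}$. By Proposition 3.4, $\langle h(t')\rangle_{B'_r}\lesssim Ar^2+\tau H/r$ for $t'\in I$. Then (4.2) gives $H\lesssim Ar^2+A^{-1/16}H$. Hence
$$H\lesssim Ar^2,\qquad\langle|\xi|\rangle_{I\times B_r'}\lesssim Ar,\qquad\operatorname{osc}_Ia\lesssim r^{-4}\iint_{I\times B_r'}|\xi|\lesssim A\tau/r .$$

**Step 3: the mean force on $I$.** Use (3.1) with $\Phi=\psi\,(z/h)\,e_3$. We have $\mathbb T_{33}=(2\mu+\alpha)\partial_zu_3+\alpha\operatorname{div}'u'-\pi$, and $\mathbb T_{31},\mathbb T_{32}$ contain no pressure. Integrating $\operatorname{div}'u'$ by parts and using $\int_0^h|u'|\,dz\le h\int_0^h|\nabla u|\,dz$, we find
$$\int f\psi=-(2\mu+\alpha)\frac d{dt}\int\psi\log h+O\Big(r^2+\int_\Omega h|\nabla'(\psi/h)|\,|\nabla u|+\int_\Omega\rho|\dot u||\psi|\Big).$$
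On $B'_r$ we have $h|\nabla'(\psi/h)|\lesssim(A/h)^{1/2}$. So the remainder is $\lesssim r^2+A^{1/2}r(\mathcal D^{1/2}+rY)$. By Proposition 4.3, its mean over $I$ is
$$\lesssim r^2+A^{1/2}r\tau^{-1/2}\big(1+r\|Y\|_{L^2_t}\big)\lesssim A^{1/2}r^{1/4}.$$

Now write $a=\int(f-\partial_t\xi+\Delta'\xi)\psi$. Average this identity against a function $\lambda\in C_c^\infty(I)$ with $\int\lambda=1$ and $|\lambda|+\tau|\lambda'|\lesssim1/\tau$. After integration by parts, the two terms containing $\xi$ are $\lesssim Ar$. The logarithmic term is $\lesssim A^{7/4}r^2/\tau$ by (4.1). With Step 2,
$$|a(t)|\lesssim\frac{A\tau}r+\frac{A^{7/4}r^2}\tau+Ar+A^{1/2}r^{1/4}\lesssim A^{11/8}r^{1/2}+A^{1/2}r^{1/4}.$$
The sum over $r<A^{-7/8}$ is $\lesssim A^{15/16}$. Hence $|\nabla'^2h|\le A/4+CA^{15/16}$. ∎

### 4.5. The gas is trapped in the gap

Let $\sigma=\rho h$. Since $\operatorname{div}b=\xi/h$ and $u'=v'$,
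$$(\log\sigma)^{\displaystyle\cdot}=-\operatorname{div}v_\pi-\operatorname{div}v_b-\operatorname{div}\omega+\frac{v'\cdot\nabla'h}h .$$
For the first term, Lemma 4.2(iii) gives $c_*>0$, depending only on $\mu$, $\alpha$ and $\sup|\pi|$, such that
$$\int_{\Omega(t)}\exp(c_*|\operatorname{div}v_\pi|)\lesssim\exp(CA^{3/2}).\tag{4.12}$$
By (4.4), (4.5) and Lemmas 2.1(ii) and 4.2(i), we have $|\nabla v_b|\lesssim\Xi+A^{3/2}\mathcal D^{1/2}$. Since $v=0$ on the wall, (4.7) gives $|v|\lesssim h^{1/2}K$. Hence
$$|\operatorname{div}v_b|+|v'\cdot\nabla'h|/h\lesssim A^{1/2}K .\tag{4.13}$$

We control $\operatorname{div}\omega$ only in $L^6$. However, it is a time derivative along particle paths, up to an admissible error.

**Lemma 4.5.** *For every particle path $x(t)\in\Omega(t)$ and every $t_1\in[t_0,T_1]$,*
$$\Big|\int_{t_0}^{t_1}\operatorname{div}\omega(t,x(t))\,dt\Big|\lessapprox A^{3/2}.$$

*Proof.* Let $\chi(t,y)=\chi_0(A(y-x(t)))$ be a cut-off equal to $1$ on $B(x(t),1/A)$ and supported in $B(x(t),2/A)$. Set
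$$J=\chi\rho u,\qquad U=\mathcal L^{-1}J,\qquad\omega_1=\mathcal L^{-1}(\chi\rho\dot u),\qquad V=A^{-1/2}K,\qquad\bar v=v(t,x(t)).$$

**Step 1: size of $U$ and of $\omega-\omega_1$.** By (4.7), $|J|\lesssim V$. Thus $\|\nabla U\|_2\lesssim\|J\|_{6/5}\lesssim A^{-5/2}V$. Lemma 4.2(i), Lemma 4.2(ii) and (2.1) give, at every $y\in\overline\Omega$ and with $s=s(y')$,
$$|\nabla U(y)|+s^{1/2}\|\nabla^2U\|_{L^6(\Omega(y,s))}\lesssim sV,\qquad\|\nabla U/s\|_2\lesssim A^{-3/2}V .\tag{4.14}$$
The same argument with $m=4$, together with (3.5), gives at all times
$$\|\nabla U\|_\infty\lesssim\|\rho u\|_4\lesssim A .\tag{4.15}$$
Next, $\mathcal L(\omega-\omega_1)=0$ in $\Omega(x(t),1/A)$, and $\|\nabla\omega_1\|_2\lesssim Y/A$. By Lemmas 4.2(i) and 2.1(ii),
$$|\nabla(\omega-\omega_1)(x(t))|\lesssim A^{3/2}(\mathcal D^{1/2}+Y/A)\lesssim A^{1/2}K .\tag{4.16}$$

**Step 2: the derivative of $\operatorname{div}U$.** We have
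$$\partial_tJ+\operatorname{div}(J\otimes b)=\chi\rho\dot u+\rho u\dot\chi-\operatorname{div}(J\otimes v).$$
Differentiating $\mathcal LU=J$ with (2.5), we get $D_bU=\omega_1+\varphi_1-\varphi_2$, where
$$\varphi_1=\mathcal L^{-1}(\rho u\dot\chi-\operatorname{div}F),\qquad F=\mathbb B(\nabla b,\nabla U)+J\otimes(v-\bar v),\qquad\varphi_2=\mathcal L^{-1}\operatorname{div}(J\otimes\bar v).$$
Since $J\in W^{1,q}$, $U$ is of class $C^2$ inside $\Omega$. At the point $x(t)$ we therefore have
$$\frac d{dt}\operatorname{div}U(t,x(t))=\operatorname{div}\omega_1+\operatorname{div}\varphi_1+\operatorname{div}(\bar v\cdot\nabla U-\varphi_2)-\nabla b:\nabla U^\top .\tag{4.17}$$

**Step 3: the last three terms of (4.17) are $O(V^2)$.** For the last one, this follows from (4.7) and (4.14).

For $\varphi_1$, the estimates (4.5), (4.7), (4.14) and $s^{1/2}K\le V$ give
$$\|F\|_\infty+A^{3/2}\|F\|_2\lesssim V^2,\qquad|F(y)-F(x(t))|\lesssim V^2\Big(\frac{|y-x(t)|}s\Big)^{1/2}\ \text{ in }\Omega(x(t),s).$$
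The source $\rho u\dot\chi$ is $O(AV^2)$ and vanishes in $\Omega(x(t),1/A)$. Its $L^{6/5}$ norm is $\lesssim A^{-3/2}V^2$, so $\|\nabla\varphi_1\|_2\lesssim A^{-3/2}V^2$. Lemmas 4.2(i) and 2.1(ii) then give $|\nabla\varphi_1(x(t))|\lesssim V^2$.

Finally, let $G=\bar v\cdot\nabla U-\varphi_2$. Since $\bar v$ is constant in space, $\mathcal LG=0$ in $\Omega$. By (4.14) and Lemmas 4.2(i) and 2.1(i),
$$\|\nabla G\|_{L^6(\Omega(x(t),s))}\lesssim s^{1/2}|\bar v|V .$$
Let $d=\min(s,\operatorname{dist}(x(t),\partial\Omega))$. The interior estimate gives $|\nabla G(x(t))|\lesssim(s/d)^{1/2}|\bar v|V$. Since $v=0$ on $\partial\Omega$, (4.7) gives $|\bar v|\lesssim(d/s)^{1/2}V$. So this term is also $O(V^2)$.

We now integrate (4.17) and use (4.15) and (4.16). The integral in the statement is $\lesssim A+\int(A^{1/2}K+A^{-1}K^2)\,dt$, and Proposition 4.3 concludes the proof. ∎

### 4.6. Proof of Proposition 4.1 and of Theorem 1.1

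The bounds on $\xi$ and $\nabla'^2h$ are improved by Propositions 4.3 and 4.4. It remains to improve the bound on $h$.

Let $t_1\in(t_0,T_1]$. By (4.13), Proposition 4.3 and Lemma 4.5, along every particle path,
$$\sigma(t_1,x(t_1))^{-3}\le\exp(CA^{13/8})\exp\Big(3\int_{t_0}^{t_1}|\operatorname{div}v_\pi|(t,x(t))\,dt\Big).$$
We integrate against the measure $\rho\,dx$, which the flow preserves, and apply Jensen's inequality in time. Since $3(t_1-t_0)\le c_*$ and $\rho\le M$, (4.12) gives
$$\int_{\Omega(t_1)}\rho\sigma^{-3}\le\frac{\exp(CA^{13/8})}{t_1-t_0}\int_{t_0}^{t_1}\!\!\int_{\Omega(t)}\rho\exp(c_*|\operatorname{div}v_\pi|)\le\exp(C'A^{13/8}).$$

Let $h_{\min}=\min h(t_1,\cdot)$. By (4.2), $h\le3h_{\min}$ on a disc of radius $(h_{\min}/A)^{1/2}$. Therefore
$$\int_{\Omega(t_1)}\rho\sigma^{-3}\ge M^{-2}\int_{\mathcal S}h^{-2}\gtrsim\frac1{Ah_{\min}} .$$
Hence $h_{\min}\ge\exp(-C''A^{13/8})$, which exceeds $2\exp(-A^{7/4})$ for large $A$. This proves Proposition 4.1, and with it Theorem 1.1. ∎

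## 5. Continuation of the solution

In this section we prove Theorem 1.2. The number $A$ is now fixed, and constants may depend on it. By Section 4, the domains $\Omega(t)$, $t<T$, are uniformly of class $C^{1,1}$, and $K\in L^2(0,T)$. In particular $\|\nabla u\|_6$ and $\|\xi\|_{C^{3/2}}$ belong to $L^2(0,T)$.

**Step 1: material derivatives.** Differentiate (3.1) in time, with test functions transported by $u$, and then take $(\Phi,\psi)=(\dot u,\partial_t\xi)$. The identity (3.3) also holds for $\dot u$, and $|\dot\pi|\lesssim\rho|\dot\vartheta|+|\nabla u|$. For $E_2=Y^2+\|\partial_t\xi\|_2^2+\|\Delta'\xi\|_2^2$ we obtain
$$E_2'+\mu\|\nabla\dot u\|_2^2\lesssim1+\int\rho\dot\vartheta^2+\|\nabla u\|_4^4 .\tag{5.1}$$

Write the right-hand side of the temperature equation as $Q=Q_0-R_0\rho\vartheta\operatorname{div}u$. Testing this equation with $\dot\vartheta$ gives
$$c_v\int\rho\dot\vartheta^2+\frac d{dt}\int\Big(\frac\kappa2|\nabla\vartheta|^2-Q_0\vartheta\Big)\lesssim\int\Big(|\nabla u||\nabla\vartheta|^2+\rho|\dot\vartheta||\nabla u|+(1+|\nabla u|)(|\nabla\dot u|+|\nabla u|^2)\Big).$$
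The last term also bounds $\frac d{dt}\|\nabla u\|_2^2$. Since $\vartheta$ is bounded, the Gagliardo–Nirenberg inequality and the $H^2$ estimate for the Neumann problem give
$$\|\nabla\vartheta\|_4^2\lesssim\|\vartheta\|_{H^2}\lesssim1+\|\rho\dot\vartheta\|_2+\|\nabla u\|_4^2 .\tag{5.2}$$
Let $E_1=\int(\frac\kappa2|\nabla\vartheta|^2-Q_0\vartheta)+C(1+\|\nabla u\|_2^2)$, with $C$ so large that $E_1\approx1+\|\nabla\vartheta\|_2^2+\|\nabla u\|_2^2$. Then
$$E_1'+\frac{c_v}2\int\rho\dot\vartheta^2\lesssim\mathcal D+\mathcal D^{1/2}\|\nabla\dot u\|_2+\|\nabla u\|_4^4 .\tag{5.3}$$

Let $E=E_2+C'E_1$ with $C'$ large. We have $\|\nabla v_\pi\|_6\lesssim1$ and $\|u-v_\pi\|_{H^2}\lesssim Y+\|\xi\|_{H^2}$, so $\|\nabla u\|_6\lesssim E^{1/2}$. Hence
$$\|\nabla u\|_4^4\le\|\nabla u\|_2\|\nabla u\|_6^3\lesssim\|\nabla u\|_6^2\,E .$$
By (5.1)–(5.3) and Gronwall's lemma,
$$\sup_{t<T}E+\int_0^T\big(\|\dot u\|_{H^1}^2+\|\vartheta\|_{H^2}^2\big)<\infty .\tag{5.4}$$

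**Step 2: the density.** Interpolation gives $H^2\cap C^{3/2}\subset B^{3/2+1/q}_{q,\infty}$ on $\mathcal S$. This space embeds into $W^{2-1/q,q}$ because $q<4$. Thus
$$\mathcal G=1+\|\dot u\|_6+\|\nabla\vartheta\|_6+\|\xi\|_{W^{2-1/q,q}}\in L^2(0,T).$$
With $\mathcal Z=e+\|\nabla\rho\|_q$, the elliptic estimates give $\|u-v_\pi\|_{W^{2,q}}\lesssim\mathcal G$ and $\|v_\pi\|_{W^{2,q}}\lesssim\mathcal G+\mathcal Z$.

By Lemma 4.2(iii) and Jensen's inequality, the mean of $|\nabla v_\pi|$ on $\Omega(x,r)$ is $\lesssim\log(e+1/r)$. Combining this with Morrey's inequality and optimizing in $r$, we get $\|\nabla u\|_\infty\lesssim\mathcal G+\log\mathcal Z$. The continuity equation then yields
$$\mathcal Z'\lesssim\|\nabla u\|_\infty\mathcal Z+\|\nabla^2u\|_q\lesssim\mathcal G\,\mathcal Z\log\mathcal Z .$$
So $\mathcal Z$ is bounded and $u\in L^2(0,T;W^{2,q})$. In particular $\nabla u\in L^2(0,T;L^\infty)$. It follows that $\rho$ and $\det\nabla X$ have positive lower bounds, and that $X$ is bounded in $W^{2,q}$. By (5.4), we also have $u\in L^\infty(0,T;H^2)$.

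**Step 3: the temperature.** Differentiate the weak form of the temperature equation with a transported test function, and test with $\dot\vartheta$. Since
$$|\dot Q+Q\operatorname{div}u|\lesssim(1+|\nabla u|)\big(|\nabla\dot u|+|\nabla u|^2+|\dot\vartheta|\big),$$
we obtain
$$c_v\frac d{dt}\int\rho\dot\vartheta^2+\kappa\|\nabla\dot\vartheta\|_2^2\lesssim(1+\|\nabla u\|_\infty^2)(1+\|\dot\vartheta\|_2^2)+\|\nabla\dot u\|_2^2 .$$
As $\rho$ is bounded below, both $\dot u$ and $\dot\vartheta$ belong to $L^\infty(0,T;L^2)\cap L^2(0,T;L^6)$. By (1.3), this space is contained in $L^p(0,T;L^q)$.

**Step 4: conclusion.** We have $\mathbb T\in L^\infty(0,T;H^1)$, so $f\in L^\infty(0,T;L^4(\mathcal S))$. The maximal regularity of $P$ gives
$$h\in L^p(0,T;W^{4,q})\cap W^{1,p}(0,T;W^{2,q})\cap W^{2,p}(0,T;L^q).$$
The Lamé system $\mathcal Lu=\rho\dot u+\nabla\pi$ then gives $u\in L^p(0,T;W^{2,q})$. Hence $Q\in L^p(0,T;L^q)$, and the Neumann problem gives $\vartheta\in L^p(0,T;W^{2,q})$.

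By Step 2, these bounds are preserved under composition with $X$. The solution is therefore strong on $[0,T]$. ∎
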